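# Plane-wave scattering by locally perturbed Dirichlet gratings at every frequency and angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Kirsch proved that plane-wave scattering by a locally perturbed periodic Dirichlet boundary is well posed in the presence of guided waves, under four assumptions. We remove three of them and replace the fourth by a necessary and sufficient condition. We prove that bound states never exist, and we find the limiting absorption solution of the periodic problem at all frequencies and angles, including cut-off values. The perturbed problem is always solvable. Uniqueness and the limiting absorption principle fail exactly when the defect is invisible to a virtual state of the grating. We also show that the far-field patterns of plane waves determine the defect, which answers a question of Hu and Kirsch.

## 1. Introduction

### 1.1 Setting

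Let $D,\tilde D\subset\mathbb R^2$ be connected open sets with Lipschitz boundary, bounded below in $x_2$ and containing $\{x_2\ge-1\}$. The set $D$ is $2\pi$-periodic in $x_1$, and $\tilde D$ coincides with $D$ outside a bounded set. After a vertical translation, this includes the setting of [HK1]. Put
$$U=\{x_2>0\},\qquad Q_\infty=\{x\in D:0<x_1<2\pi\},\qquad Q=Q_\infty\cap\{x_2<0\}.$$
Let $\mathcal H(D)$ be the space of $u$ with $\zeta u\in H^1_0(D)$ for all $\zeta\in C_c^\infty(\mathbb R^2)$, with $H^1$ convergence on bounded sets. Define $\mathcal H(\tilde D)$ likewise. Fix $k>0$. For $\varepsilon\ge0$ write $\kappa=k+i\varepsilon$, $P_\varepsilon=-\Delta-\kappa^2$ and $P=P_0$.

A *Rayleigh expansion* is a representation
$$u=\sum_{n\in\mathbb Z}c_n(u)\,e^{i(n+\alpha)x_1+i\beta_nx_2}\quad\text{in }U,\qquad \beta_n=\sqrt{\kappa-\alpha-n}\,\sqrt{\kappa+\alpha+n}.$$
Here $|\operatorname{Im}\alpha|\le\varepsilon$, and both roots are taken in the closed first quadrant.

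Let $\alpha$ be real. An index $n$ is *propagating* if $|n+\alpha|<k$ and *grazing* if $|n+\alpha|=k$. The set $G_\alpha$ of grazing indices has at most two elements. If it is nonempty, $\alpha$ is a *cut-off value*.

A *mode* is a solution $\phi\in\mathcal H(D)$ of $P\phi=0$ that has a Rayleigh expansion, with $e^{-i\alpha x_1}\phi$ periodic. Let $\mathcal M_\alpha$ be the space of modes, and $\mathcal M^0_\alpha$ the subspace of modes in $L^2(Q_\infty)$. These spaces can differ only at cut-off values. Put $\mathcal A=\{\alpha:\mathcal M_\alpha\ne0\}$. We call $k$ *regular* if the Hermitian group velocity form
$$B(\phi,\psi)=-2i\int_{Q_\infty}\partial_1\phi\,\bar\psi$$
is nondegenerate on every $\mathcal M^0_\alpha$.

The incident wave is $u^{in}=e^{ik(x_1\sin\theta-x_2\cos\theta)}$, with $|\theta|<\pi/2$.

### 1.2 Previous results

The main forward theorem of Hu and Kirsch [HK1, Theorem 4.4] assumes the following.

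- **(A0)** $k\sin\theta$ is not a cut-off value.
- **(A1)** $\mathcal A$ contains no cut-off value.
- **(A2)** $k$ is regular.
- **(A3)** $Pu=0$ has no nonzero solution in $H^1_0(\tilde D)$.

Under (A0), they show that limiting absorption in $D$ selects the solution satisfying (2) below. Under (A0)–(A3), they obtain a unique solution in $\tilde D$ with the open waveguide radiation condition. Kirsch and Lechleiter [KL] derived that condition from limiting absorption for periodic layers. For Dirichlet boundaries it is adopted in [HK2] without such a derivation.

The recent extensions to biperiodic layers [HKZ] and elastic gratings [XH] have no defect, and they exclude modes at a cut-off value of the incident wave. The results for perturbed layers in [Fu, K1] assume the analogue of (A3). Absence of bound states is known for local perturbations of translation-invariant open waveguides [H]. Whether the far-field patterns of plane waves determine $\tilde D$ is left open in [HK1, Remark 5.10].

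Assumption (A2) excludes a basic case. The space $\mathcal M^0_0$ has a real basis, in which $iB$ is real and antisymmetric. So (A2) fails whenever $\dim\mathcal M_0^0$ is odd, for instance at normal incidence on a simple bound state in the continuum.

### 1.3 New results

**Theorem 1.** *Let $k>0$ and $|\theta|<\pi/2$ be arbitrary, and put $s=\sin\theta$, $\alpha=ks$. There is exactly one $u=u^{per}\in\mathcal H(D)$ such that $Pu=0$, $e^{-i\alpha x_1}u$ is periodic, $u-u^{in}$ has a Rayleigh expansion, and*
$$\sum_{n\in G_\alpha}\sqrt{k-(n+\alpha)s}\;c_n(u-u^{in})\,\overline{c_n(\phi)}=0\qquad(\phi\in\mathcal M_\alpha),\tag{1}$$
$$\int_{Q_\infty}(s\,\partial_1u-iku)\,\bar\phi=0\qquad(\phi\in\mathcal M^0_\alpha).\tag{2}$$
*For small $\varepsilon>0$, the problem with $\kappa$ in place of $k$, and without (1) and (2), has a unique solution $u_\varepsilon^{per}$. Moreover $u_\varepsilon^{per}=u^{per}+O(\sqrt\varepsilon)$ in $H^1$ on bounded sets.*

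For the perturbed problem we need a radiation condition that makes sense for every $k$. A *source* is an $L^2$ function with bounded support in $\{x_2\le0\}$. Convergence of sources means $L^2$ convergence with supports in a fixed bounded set. For $\varepsilon>0$, let $R_\varepsilon$ and $\tilde R_\varepsilon$ be the inverses of $P_\varepsilon$ on $H_0^1(D)$ and $H^1_0(\tilde D)$.

**Definition.** A function $w\in\mathcal H(D)$ is *outgoing* if $w=\lim R_{\varepsilon_j}f_j$ for some $\varepsilon_j\downarrow0$ and some convergent sequence of sources $f_j$. The outgoing solutions of $Pw=0$ are the *virtual states* (compare [BC]). Their set is denoted by $Z$.

Under (A1) and (A2), outgoing functions satisfy the open waveguide radiation condition (Remark 9). Every $g\in H_0^1(D)$ with bounded support in $\{x_2\le0\}$ and $\Delta g\in L^2$ is outgoing, because $g=R_\varepsilon P_\varepsilon g$.

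Let $\Omega$ be the component of $D\cap\tilde D$ containing $U$. A *gap* is a component of $D\setminus\overline\Omega$ or of $\tilde D\setminus\overline\Omega$. If $\tilde D\neq D$, a gap exists, since Lipschitz domains are the interiors of their closures. By periodicity, compactness and the Lipschitz property, the points of $D$ can be joined to $U$ within $D$ by paths of uniformly bounded diameter. Hence $(D\cup\tilde D)\setminus\Omega$ is bounded.

Fix a closed disc $K_0\subset\{-1<x_2<0\}$. Fix a real $\chi\in C_c^\infty(\{x_2<0\})$ equal to $1$ near $K_0$ and near the closure of $(D\cup\tilde D)\setminus\Omega$. A function $u\in\mathcal H(\tilde D)$ is *outgoing* if $Pu$ is a source and $(1-\chi)u$ is outgoing in $D$. The scattering problem is
$$u\in\mathcal H(\tilde D),\qquad Pu=0,\qquad u-(1-\chi)u^{per}\ \text{ outgoing}.\tag{S}$$
Its absorbing version has the unique solution $u_\varepsilon$ given by $P_\varepsilon u_\varepsilon=0$ and $u_\varepsilon-(1-\chi)u^{per}_\varepsilon\in H_0^1(\tilde D)$. Outgoing functions form a vector space (Proposition 10), so none of this depends on $\chi$.

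**Theorem 2.** *Let $k>0$ and $|\theta|<\pi/2$ be arbitrary.*

1. *The equation $Pu=0$ has no nonzero solution in $H_0^1(\tilde D)$.*
2. *Problem (S) has a solution. It is unique up to the finite-dimensional space*
$$\tilde Z=\{u\in\mathcal H(\tilde D):\ Pu=0,\ u|_U=\phi|_U\text{ for some }\phi\in Z\}.$$
3. *We have $\tilde Z=0$ if and only if $\tilde R_\varepsilon F$ converges in $\mathcal H(\tilde D)$ as $\varepsilon\downarrow0$ for every source $F$. In that case $u_\varepsilon$ converges to the solution of (S).*
4. *Each of the following conditions implies $\tilde Z=0$:*
   - *(a) $k$ is regular;*
   - *(b) some gap does not have $k^2$ as a Dirichlet eigenvalue;*
   - *(c) two $C^1$ arcs of $\partial\Omega$ start at a point of $D\cup\tilde D$ and make an angle not in $\pi\mathbb Q$.*

   *If $\tilde D=D$, condition (a) is also necessary.*

Thus (A3) is always true, (A0) and (A1) are unnecessary, and (A2) is replaced by the sharp condition $\tilde Z=0$. For $\tilde D\ne D$, the exceptional $k$ form a discrete set by (b). For a defect with an exposed irrational corner there are no exceptions, even at frequencies where the resolvent of the unperturbed grating diverges. When $\tilde Z\neq0$, we make no claim about convergence of the particular family $u_\varepsilon$.

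Section 7 defines the far-field pattern $u^\infty(\varphi;\theta)$ of $u-u^{per}$, for observation angles $|\varphi|<\pi/2$. For regular $k$ it is the usual far-field pattern.

**Theorem 3.** *Let $k>0$ be arbitrary. If two perturbations $\tilde D_1,\tilde D_2$ of $D$ have the same far-field pattern for infinitely many incident angles, then $\tilde D_1=\tilde D_2$. If $2k\notin\mathbb Z$, any open interval of observation angles suffices. If $k$ is regular and the gaps between $\tilde D_1$ and $\tilde D_2$ lie in a rectangle of area $a$, any $m>ak^2/(4\pi)$ incident angles suffice.*

## 2. The fibre operators

Let $X$ consist of the restrictions to $Q$ of periodic functions in $\mathcal H(D)$, with the inner product $\langle\cdot,\cdot\rangle$ of $H^1(Q)$. We extend its elements periodically. Let $\hat v(n)$ be the Fourier coefficients of $v(\cdot,0)$, and write $(f,g)=\int_Df\bar g$. Define $L=L(\kappa,\alpha):X\to X$ by
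$$\langle Lv,\psi\rangle=\int_Q\big(\nabla v\cdot\nabla\bar\psi-2i\alpha\,\partial_1v\,\bar\psi+(\alpha^2-\kappa^2)v\bar\psi\big)-2\pi i\sum_n\beta_n\hat v(n)\overline{\hat\psi(n)}.$$
Let $\mathcal Ev=\mathcal E(\kappa,\alpha)v$ equal $e^{i\alpha x_1}v$ for $x_2<0$, and the Rayleigh series with coefficients $\hat v(n)$ in $U$. For a source $f$, define $\mathcal Ff=\mathcal F(\alpha)f\in X$ by
$$\langle\mathcal Ff,\psi\rangle=\int_Dfe^{-i\alpha x_1}\bar\psi.$$
This is entire in $\alpha$.

Since $\beta_n-i|n|$ is bounded in $n$, the operator $L$ is coercive up to a compact operator. Hence it is Fredholm of index zero. Near $(k,\alpha_0)$, with $\alpha_0$ real, the functions $\beta_n-i|n|$ for $n\notin G_{\alpha_0}$ extend holomorphically with uniform bounds. Therefore $L$ and $\mathcal E$ are holomorphic near $z=0$ as functions of
$$z=\big(\kappa-k,\ \alpha-\alpha_0,\ (\beta_n)_{n\in G_{\alpha_0}}\big),\tag{3}$$
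whose entries are treated as independent variables. For $\mathcal E$ this is meant with values in $H^1$ on any bounded set.

For real $\alpha$,
$$-\operatorname{Im}\langle Lv,v\rangle=2k\varepsilon\|v\|^2_{L^2(Q)}+2\pi\sum_n\operatorname{Re}\beta_n\,|\hat v(n)|^2\ge0.\tag{4}$$
So $L$ is invertible for $\varepsilon>0$. For $\varepsilon=0$, the elements of $\ker L$ and $\ker L^*$ have vanishing propagating coefficients. Only these coefficients enter $L-L^*$, so $\ker L=\ker L^*$. Also $\mathcal M_\alpha=\mathcal E\ker L$, and a mode belongs to $\mathcal M_\alpha^0$ exactly when its grazing coefficients vanish.

For any interval $I$ of length one, the Floquet–Bloch transform gives
$$R_\varepsilon f=\int_I\mathcal EL^{-1}\mathcal Ff\,d\alpha,\qquad (R_\varepsilon f,f)=\int_I\langle L^{-1}\mathcal Ff,\mathcal Ff\rangle\,d\alpha.\tag{5}$$
By (4), the last integrand has nonnegative imaginary part.

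We use the analytic Fredholm theorem [GGK, §XI.8] in the following form. For a holomorphic Fredholm family on a connected open subset of $\mathbb C$, the kernel dimension is constant outside a discrete set. We call this constant the *generic dimension*. If the family is invertible somewhere, its inverse is meromorphic.

## 3. Continuation across cut-off values

In this section $L=L(k,\alpha)$. We transfer vanishing from propagating to evanescent waves by analyticity, as is done for straight waveguides in [H]. The periodic case has branch points at all cut-off values, and two of them merge when $2k\in\mathbb Z$.

**Lemma 4.** *Let $f$ be a source, possibly zero, and put*
$$Y(\alpha)=\{(v,t)\in X\times\mathbb C:\ Lv=t\,\mathcal Ff\}.$$
*Suppose that, for almost every real $\alpha$, all $(v,t)\in Y(\alpha)$ satisfy $\hat v(n)=0$ for all propagating $n$. Then, for almost every $\alpha$, they satisfy $\hat v(n)=0$ for all $n$.*

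*Proof.* For $S\subset\mathbb Z$ let $X_S=\{v\in X:\hat v(n)=0\text{ for }n\in S\}$. For finite $S$, the map $(v,t)\mapsto Lv-t\mathcal Ff$ is Fredholm from $X_S\times\mathbb C$ to $X$. It does not involve $\beta_n$ for $n\in S$. It is analytic on each component $J$ of $\mathbb R\setminus(\mathbb Z\pm k)$. Let $d_S(J)$ be its generic dimension there.

Clearly $d_S(J)$ does not increase when $S$ grows. The hypothesis gives
$$d_{S\cup\{n\}}(J)=d_S(J)\quad\text{if $n$ is propagating on }J.\tag{6}$$
Let $J,J'$ have a common endpoint $\alpha_0$. We claim that $d_S(J)=d_S(J')$.

If $G_{\alpha_0}\subset S$, the family is holomorphic across $\alpha_0$ and the claim follows.

Suppose $G_{\alpha_0}\setminus S=\{n\}$, with $n+\alpha_0=\pm k$. Substitute $\beta_n=\tau$ and $\alpha=-n\pm\sqrt{k^2-\tau^2}$. The family is then holomorphic in a disc about $\tau=0$. The rays $\tau>0$ and $\tau\in i\mathbb R_+$ parametrize the two sides of $\alpha_0$, which proves the claim.

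Suppose finally that $G_{\alpha_0}\setminus S$ has two elements. One of them, $p$, is propagating on $J$, and the other is propagating on $J'$. By (6) and the previous case,
$$d_S(J)=d_{S\cup\{p\}}(J)=d_{S\cup\{p\}}(J')\le d_S(J').$$
The reverse inequality follows by symmetry.

So $d_S(J)$ is independent of $J$. Every $n$ is propagating on some $J$, and (6) now gives $d_{\{n\}}=d_\emptyset$ on every $J$. This is the assertion. ∎

**Corollary 5.** *The set $\mathcal A$ is finite modulo $\mathbb Z$.*

*Proof.* If $v\in X_{\mathbb Z}$ and $Lv=0$, then $\mathcal Ev$ solves the Helmholtz equation and vanishes in $U$. By analyticity $v=0$. Thus
$$L|_{X_{\mathbb Z}}\ \text{is injective for every real }\alpha.\tag{7}$$
By (4), Lemma 4 applies with $f=0$. Hence $L$ is invertible for almost every $\alpha$. On either side of any real $\alpha_0$, $L$ is the restriction of a holomorphic function of $|\alpha-\alpha_0|^{1/2}$. By the analytic Fredholm theorem, $\mathcal A$ cannot accumulate at $\alpha_0$. ∎

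For $\alpha\notin\mathcal A$ put $v_\alpha=L^{-1}\mathcal Ff$. Since $v_{\alpha+1}=e^{-ix_1}v_\alpha$, the formula
$$A_f(n+\alpha)=\hat v_\alpha(n)$$
defines a function $A_f$ on $\mathbb R\setminus\mathcal A$.

**Lemma 6 (Rellich lemma).** *Suppose that $A_f=0$ almost everywhere on $(-k,k)$. Then $A_f=0$ almost everywhere on $\mathbb R$, and $f=Pg$ for some $g\in H_0^1(D)$ vanishing in $U$. If $2k\notin\mathbb Z$, it suffices that $A_f$ vanish on some open interval.*

*Proof.* For $\alpha\notin\mathcal A$, the space $Y(\alpha)$ is spanned by $(v_\alpha,1)$. Lemma 4 gives $v_\alpha\in X_{\mathbb Z}$ for almost every $\alpha$.

The operators $L|_{X_{\mathbb Z}}$ have closed range, are injective by (7), and are norm continuous in $\alpha$. They are therefore uniformly bounded below on $\bar I$, and $v_\alpha$ is bounded on $I$. The inverse Floquet–Bloch transform $g=\int_I\mathcal Ev_\alpha\,d\alpha$ has the stated properties.

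If $2k\notin\mathbb Z$, each cut-off value has only one grazing index. Then $A_f$ is meromorphic on each $J$, and meromorphic in the variable $\tau$ at each cut-off value. So vanishing on one interval implies vanishing on all of them. ∎

**Proof of Theorem 2(1).** Let $u\in H_0^1(\tilde D)$ solve $Pu=0$. Put $w=(1-\chi)u\in H_0^1(D)$ and $f=Pw$. For almost every $\alpha$, the Floquet–Bloch transform of $w$ lies in $H^1(Q_\infty)$. Its Fourier series in $U$ therefore contains only decaying terms. Hence it equals $\mathcal Ev_\alpha$, and $A_f=0$ almost everywhere on $(-k,k)$. By Lemma 6, $w=0$ in $U$. Analyticity gives $u=0$. ∎

In the situation of Lemma 6 we also have
$$R_\varepsilon f=g+(\kappa^2-k^2)R_\varepsilon g\longrightarrow g\quad\text{in }H_0^1(D).\tag{8}$$
This follows from the spectral theorem. The multiplier $(\kappa^2-k^2)/(\lambda-\kappa^2)$ is uniformly bounded for small $\varepsilon$ and tends to zero for $\lambda\ne k^2$. By Theorem 2(1) for $D$, the point $k^2$ is not an eigenvalue. In particular, $g$ is outgoing.

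## 4. A two-scale lemma and the proof of Theorem 1

The following argument is a two-scale version of the singular perturbation argument in [K2, HK1].

Fix a real $\alpha_0$ and put $L_0=L(k,\alpha_0)$, $N=\ker L_0$, $N_0=N\cap X_{G_{\alpha_0}}$. Let $\Pi_0,\Pi_1,\Pi_2$ be the orthogonal projections onto $N_0$, $N\ominus N_0$ and $N^\perp=\operatorname{ran}L_0$. Consider
$$(\kappa,\alpha)=(k,\alpha_0)+r(\mu,\nu),\qquad r\downarrow0,$$
where $(\mu,\nu)$ ranges over a compact set on which $\operatorname{Im}\mu\ge|\operatorname{Im}\nu|$ and $\mu\neq\pm\nu$. With $\sigma_n=(n+\alpha_0)/k$, we have
$$L=L_0+r^{1/2}W+rL_1+O(r^{3/2}),\tag{9}$$
$$\langle Wv,\psi\rangle=-2\pi i\sum_{n\in G_{\alpha_0}}\sqrt{2k(\mu-\sigma_n\nu)}\;\hat v(n)\overline{\hat\psi(n)}.$$
Here $L_1$ is the derivative, in the direction $(\mu,\nu)$, of $L$ with its grazing terms deleted.

For $v\in X$ and $\psi\in N_0$, put $u=\mathcal E(k,\alpha_0)v$ and $\phi=\mathcal E(k,\alpha_0)\psi$. Then
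$$\langle L_1v,\psi\rangle=\int_{Q_\infty}(-2i\nu\,\partial_1u-2k\mu\,u)\,\bar\phi.\tag{10}$$
Indeed, differentiating the volume term gives the integral over $Q$. For $|n+\alpha_0|>k$, the derivative of $-2\pi i\beta_n$ is $2\pi(\nu(n+\alpha_0)-k\mu)/|\beta_n|$. This is also the coefficient of $\hat v(n)\overline{\hat\psi(n)}$ in the integral over $Q_\infty\setminus Q$. All other coefficients of $\psi$ vanish.

**Lemma 7.** *Suppose that the form (10) is nondegenerate on $N_0$ for all the directions considered. Then $L_*=L_0+\Pi_1W+\Pi_0L_1$ is invertible. For small $r$, so is $L$, and uniformly in the direction,*
$$L^{-1}=\big(L_*^{-1}+O(r^{1/2})\big)\big(r^{-1}\Pi_0+r^{-1/2}\Pi_1+\Pi_2\big).$$
*If $G_{\alpha_0}=\emptyset$, the error is $O(r)$.*

*Proof.* We have $\Pi_0L_0=\Pi_1L_0=\Pi_0W=0$. Hence (9) gives
$$(r^{-1}\Pi_0+r^{-1/2}\Pi_1+\Pi_2)L=L_*+O(r^{1/2}).$$
If $G_{\alpha_0}=\emptyset$, then $W=\Pi_1=0$ and the error in (9) is $O(r^2)$, so the error here is $O(r)$.

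The operator $L_*$ is Fredholm of index zero and continuous in $(\mu,\nu)$. It therefore suffices to prove injectivity. If $L_*v=0$, its three mutually orthogonal summands vanish. Thus $v\in N$ and $\langle Wv,v\rangle=0$. The square roots in $W$ are nonzero and lie in the closed first quadrant, so all grazing coefficients of $v$ vanish. Hence $v\in N_0$. Now $\Pi_0L_1v=0$ forces $v=0$. ∎

**Proof of Theorem 1.** Take $\alpha_0=ks$, $r=\varepsilon$ and $(\mu,\nu)=(i,is)$. A nonzero $\phi\in\mathcal M^0_{\alpha_0}$ satisfies $\|\nabla\phi\|=k\|\phi\|$ in $L^2(Q_\infty)$, so $|B(\phi,\phi)|\le2k\|\phi\|^2$. The diagonal value $i(sB(\phi,\phi)-2k\|\phi\|^2)$ of (10) is therefore nonzero, as in [HK1, Lemma 4.3]. So Lemma 7 applies.

For $\varepsilon\ge0$, the diffraction problem without constraints is equivalent to $L(\kappa,\kappa s)v=b_\varepsilon$, where
$$\langle b_\varepsilon,\psi\rangle=-4\pi i\kappa\cos\theta\;\overline{\hat\psi(0)},\qquad u=\mathcal Ev-2i\,\mathbf 1_U\,e^{i\kappa sx_1}\sin(\kappa x_2\cos\theta).$$
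The index $0$ is propagating, so $b_\varepsilon\in N^\perp$. Lemma 7 gives
$$L^{-1}b_\varepsilon=L_*^{-1}b_0+O(\sqrt\varepsilon).$$
By holomorphy in the variables (3), the same rate holds for $u$ on bounded sets.

The equation $L_*v=b_0$ is equivalent to the three conditions $L_0v=b_0$, $Wv\perp N$ and $L_1v\perp N_0$. The second is (1). The third is (2) by (10), because $u-\mathcal Ev$ involves only the Fourier index $0$, which is absent from $\phi$. Invertibility of $L_*$ gives existence and uniqueness. ∎

The rate is exact whenever $u^{per}$ has a nonzero grazing coefficient. The $x_2$-derivative of the corresponding term is of order $\sqrt\varepsilon$ for $u_\varepsilon^{per}$ and is zero for $u^{per}$.

## 5. The periodic resolvent

Choose $I$ with endpoints outside $\mathcal A$. Operator estimates in this section refer to sources supported in an arbitrary fixed bounded set, and to $H^1$ norms on an arbitrary fixed bounded set.

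For each $\alpha_0\in\mathcal A\cap I$, choose an $L^2(Q_\infty)$-orthonormal basis $\phi_l=\mathcal E(k,\alpha_0)\psi_l$ of $\mathcal M^0_{\alpha_0}$ with $B(\phi_l,\phi_{l'})=\lambda_l\delta_{ll'}$.

**Proposition 8.** *If $k$ is regular, then $R_\varepsilon$ converges in these operator norms to*
$$R_0f=\mathrm{p.v.}\!\int_I\mathcal EL^{-1}\mathcal Ff\,d\alpha+i\pi\sum_{\alpha_0,l}\frac{(f,\phi_l)}{|\lambda_l|}\,\phi_l.\tag{11}$$
*In particular $Z=0$. If $k$ is not regular, then $\operatorname{Im}(R_\varepsilon f,f)\to\infty$ for some source $f$.*

*Proof.* Near $\alpha_0\in\mathcal A$ put $a=\alpha-\alpha_0$, $r=(\varepsilon^2+a^2)^{1/2}$ and $(\mu,\nu)=(i\varepsilon,a)/r$. The form (10) is diagonal on $N_0$, with entries $(\lambda_la-2ik\varepsilon)/r$. For regular $k$, Lemma 7 applies to all directions with $\varepsilon\ge0$. For arbitrary $k$, it applies in each sector $|a|\le C\varepsilon$.

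The vector $L_*^{-1}\Pi_0y$ is the solution $v\in N_0$ of $\Pi_0L_1v=\Pi_0y$. Also $\langle\mathcal Ff,\psi_l\rangle=(f,\phi_l)+O(r)$. We obtain
$$L^{-1}\mathcal Ff=\sum_l\frac{(f,\phi_l)}{\lambda_la-2ik\varepsilon}\,\psi_l+O(r^{-1/2}).\tag{12}$$

Let $k$ be regular. As $\psi_l$ has no grazing coefficients, $\mathcal E\psi_l=\phi_l+O(r)$. The error $r^{-1/2}\le|a|^{-1/2}$ is integrable, and
$$\int_{-\delta}^\delta\frac{da}{\lambda_la-2ik\varepsilon}\longrightarrow\frac{i\pi}{|\lambda_l|}.$$
Dominated convergence in (5) proves (11).

Now let $\lambda_1=0$ at some $\alpha_0$, and choose $f$ with $(f,\phi_1)\ne0$. Take imaginary parts in the second formula of (5), and keep only the range $|a|\le C\varepsilon$. By (12),
$$\liminf_{\varepsilon\downarrow0}\operatorname{Im}(R_\varepsilon f,f)\ge \frac Ck\,|(f,\phi_1)|^2.$$
Since $C$ is arbitrary, this proves the last assertion. ∎

**Remark 9.** Under (A1) and (A2), the error in (12) is $O(1)$. Moreover, for $\varepsilon=0$, $\mathcal E\psi_l-e^{iax_1}\phi_l=O(|a|)$ in an exponentially weighted $H^1(Q_\infty)$ norm. Thus (11) becomes
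$$R_0f=\sum_{\alpha_0,l}\frac{2\pi i(f,\phi_l)}{|\lambda_l|}\Big(\frac12+\frac{\operatorname{sgn}\lambda_l}{\pi}\int_0^{\delta x_1}\frac{\sin t}{t}\,dt\Big)\phi_l+\int_I\mathcal Ey_\alpha\,d\alpha+h.$$
Here $y_\alpha$ is bounded in $X$, and $h\in H^1(D)$ decays exponentially in $x_2$. The integral over $I$ lies in $H^1$ of every horizontal strip and is an upward angular spectrum in $U$. The bracket differs from the corresponding cut-off function of [HK1, Definition 2.5] by an element of $H^1(\mathbb R)$.

So $R_0f$ satisfies the open waveguide radiation condition for the $L^2$ inner product. Under (A0)–(A2), the solution of (S) is therefore the one in [HK1].

The next proposition holds for every $k$. Its proof uses two results from real analytic geometry.

- **Łojasiewicz inequality** [BM, Theorem 6.4]. If $g_1,g_2$ are continuous subanalytic functions on a compact subanalytic set and $g_1^{-1}(0)\subset g_2^{-1}(0)$, then $|g_1|\ge c|g_2|^p$ for some $c,p>0$.
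- **Parameter integrals** [CLR; CM, Theorem 1.3]. If $g(\varepsilon,\alpha)$ is globally subanalytic and integrable in $\alpha$ for each $\varepsilon$, then $\int g\,d\alpha$ is a polynomial in globally subanalytic functions and logarithms of such functions. It is thus definable in $\mathbb R_{an,\exp}$. This structure is o-minimal [DM], so every bounded definable function of $\varepsilon$ has a limit as $\varepsilon\downarrow0$.

**Proposition 10.**

1. *The outgoing functions form a vector space. Each outgoing $w$ equals $\lim_{\varepsilon\downarrow0}R_\varepsilon f_\varepsilon$ for some sources $f_\varepsilon\to Pw$.*
2. *There is a disc $K_*$ with the following property. If $\varepsilon_j\downarrow0$, $f_j\to f$, and $R_{\varepsilon_j}f_j$ is bounded in $L^2(D\cap K_*)$, then a subsequence of $R_{\varepsilon_j}f_j$ converges in $\mathcal H(D)$.*
3. *The space $Z$ is finite-dimensional. Its elements are finite sums of terms $x_1^me^{i\alpha x_1}q(x)$, with $\alpha\in\mathcal A$ and $q$ periodic in $x_1$.*

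*Proof.* We first establish a decomposition
$$R_\varepsilon=T_\varepsilon+\Phi\,C(\varepsilon)\,\Lambda.\tag{13}$$
Here $T_\varepsilon\to T_0$ in the operator norms above, and $C(\varepsilon)$ is a definable matrix. The map $\Phi:\mathbb C^d\to\mathcal H(D)$ is linear and injective. The map $\Lambda$ is a continuous linear surjection from the sources onto $\mathbb C^{d'}$. Neither $\Phi$ nor $\Lambda$ depends on $\varepsilon$.

Away from the finite set $\mathcal A\cap I$, the integrand in (5) converges uniformly. Near $\alpha_0\in\mathcal A$, use the variables (3) and the splitting $X=N\oplus N^\perp$. The $N^\perp$ block of $L$ is invertible near $z=0$. Block elimination gives
$$\mathcal EL^{-1}\mathcal F=E_0(z)+E_+(z)\,\Sigma(z)^{-1}E_-(z),$$
where $\Sigma(z):N\to N$ is the Schur complement and $E_0,E_\pm,\Sigma$ are holomorphic.

On a small rectangle $0\le\varepsilon\le\varepsilon_0$, $|\alpha-\alpha_0|\le\delta$, the map $z(\varepsilon,\alpha)$ is continuous and semialgebraic. By (4) and Corollary 5, $\det\Sigma$ vanishes there only at $(0,\alpha_0)$. The Łojasiewicz inequality gives $\|\Sigma^{-1}\|\le c|z|^{-p}$ on the rectangle, for some integer $p$.

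Replace $E_\pm$ by their Taylor polynomials of degree $p$. The resulting error is bounded, and it converges as $\varepsilon\downarrow0$ for each $\alpha\ne\alpha_0$. Its integral therefore converges in norm. What remains is a finite sum of fixed rank-one operators multiplied by the numbers
$$\int_{|\alpha-\alpha_0|<\delta}z^\gamma\,(\Sigma(z)^{-1})_{ij}\,d\alpha.$$
The real and imaginary parts of these integrands are globally subanalytic, so the integrals are definable. Choose bases for the spans of the finitely many functions and functionals in the rank-one operators. This gives (13).

The range of $\Phi$ is spanned by values of Taylor coefficients of $E_+$. These have the form in assertion 3, because the values of $e^{-i\alpha x_1}E_+(z)$ are periodic.

Let $\pi_\varepsilon$ be the orthogonal projection of $\mathbb C^{d'}\oplus\mathbb C^d$ onto the graph of $C(\varepsilon)$. Its entries are bounded and definable. Hence it converges to an orthogonal projection, with some range $\Gamma$. We claim that the outgoing functions are exactly
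$$\{T_0f+\Phi c:\ (\Lambda f,c)\in\Gamma\}.\tag{14}$$

Choose $K_*$ so large that $\Phi$ is injective as a map into $L^2(D\cap K_*)$. In the situation of assertion 2, (13) shows that $c_j=C(\varepsilon_j)\Lambda f_j$ is bounded. Along a subsequence, $c_j\to c$ with $(\Lambda f,c)\in\Gamma$, and $R_{\varepsilon_j}f_j\to T_0f+\Phi c$. This proves assertion 2 and shows that every outgoing function belongs to (14).

Conversely, let $(\Lambda f,c)\in\Gamma$. Put $(b_\varepsilon,c_\varepsilon)=\pi_\varepsilon(\Lambda f,c)$ and $f_\varepsilon=f+\rho(b_\varepsilon-\Lambda f)$, where $\rho$ is a linear right inverse of $\Lambda$. Then $f_\varepsilon\to f$, and
$$R_\varepsilon f_\varepsilon=T_\varepsilon f_\varepsilon+\Phi c_\varepsilon\to T_0f+\Phi c.$$
The limit $w$ satisfies $Pw=f$. This proves the claim and assertion 1. Taking $f=0$ gives $Z\subset\operatorname{ran}\Phi$, which proves assertion 3. ∎

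## 6. Proof of Theorem 2(2)–(4)

Let $V$ be either $0$ or the indicator function of $K_0$. The absorbing term $-iV$ is an auxiliary device. Regularization by a compact perturbation is also the basis of [BC].

**Step 1: energy.** Let $w$ be outgoing in $D$, with $f=Pw$. Formulas (4) and (5) and Fatou's lemma give
$$\operatorname{Im}(w,f)\ge2\pi\int_{-k}^k\sqrt{k^2-\xi^2}\,|A_f(\xi)|^2\,d\xi.\tag{15}$$
Now let $u$ be an outgoing solution of $(P-iV)u=0$ in $\tilde D$. Put $\eta=1-\chi$ and $w=\eta u$, so that $f=-2\nabla\eta\cdot\nabla u-u\Delta\eta$. Testing the equation with $(1-\eta^2)\bar u$ gives
$$\operatorname{Im}(w,f)=\operatorname{Im}\int\bar u\,\nabla(\eta^2)\cdot\nabla u=-\int V|u|^2.$$
By (15), $Vu=0$ and $A_f=0$ almost everywhere on $(-k,k)$. If $V\ne0$, analyticity gives $u=0$.

**Step 2: the homogeneous problem.** Let $V=0$ in Step 1. Lemma 6 and (8) give an outgoing $g$ with $Pg=f$ and $g=0$ in $U$. Then $w-g\in Z$, and $w-g=u$ in $U$. So $u\in\tilde Z$.

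Conversely, let $u\in\tilde Z$ agree with $\phi\in Z$ in $U$. Then $u=\phi$ in $\Omega$, so $(1-\chi)u=\phi-\chi\phi$ is outgoing.

Thus $\tilde Z$ is exactly the space of outgoing solutions of $Pu=0$ in $\tilde D$. Restriction to $U$ is injective on $\tilde Z$, so $\dim\tilde Z\le\dim Z$.

**Step 3: uniqueness implies limiting absorption.** We use the compactness method of Eidus [E]. Let $\varepsilon_j\downarrow0$, let $F_j\to F$ be sources, and let $u_j\in H_0^1(\tilde D)$ solve $(P_{\varepsilon_j}-iV)u_j=F_j$. These solutions exist by Lax–Milgram. Let $K$ be an open disc containing $K_*$ and $\operatorname{supp}\chi$.

Suppose first that $u_j$ is bounded in $L^2(\tilde D\cap K)$. By the Caccioppoli inequality and compact embedding, a subsequence converges in $L^2$ on smaller discs. The same inequality for differences gives $H^1$ convergence near $\operatorname{supp}\chi$. Hence the sources
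$$f_j=(1-\chi)F_j+2\nabla\chi\cdot\nabla u_j+u_j\Delta\chi$$
converge, and $(1-\chi)u_j=R_{\varepsilon_j}f_j$. By Proposition 10(2), a further subsequence of $u_j$ converges in $\mathcal H(\tilde D)$ to an outgoing solution of $(P-iV)u=F$.

Assume now that the homogeneous equation has no nonzero outgoing solution. Then $u_j$ must be bounded in $L^2(\tilde D\cap K)$. Otherwise, normalizing and applying the preceding paragraph would produce a homogeneous outgoing solution of norm one. All subsequential limits coincide by uniqueness, so the whole sequence converges.

For $V=0$ and $\tilde Z=0$, this proves convergence of $\tilde R_\varepsilon F$. It also proves convergence of $u_\varepsilon$, because
$$u_\varepsilon=(1-\chi)u_\varepsilon^{per}+\tilde R_\varepsilon F_\varepsilon,\qquad F_\varepsilon=-2\nabla\chi\cdot\nabla u^{per}_\varepsilon-u_\varepsilon^{per}\Delta\chi,$$
and $F_\varepsilon$ converges to a source $F_0$ by Theorem 1.

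**Step 4: limiting absorption implies uniqueness.** Let $u\in\tilde Z$. By Proposition 10(1), $(1-\chi)u=\lim R_\varepsilon f_\varepsilon$ with convergent sources $f_\varepsilon$. Choose a second cut-off $\chi_0$ of the same kind, with $\chi=1$ on its support. Then
$$y_\varepsilon=\chi u+(1-\chi_0)R_\varepsilon f_\varepsilon\in H_0^1(\tilde D)$$
converges to $u$, and the sources $P_\varepsilon y_\varepsilon$ converge to $Pu=0$. If $\tilde R_\varepsilon F$ converges for all $F$, uniform boundedness gives $y_\varepsilon=\tilde R_\varepsilon P_\varepsilon y_\varepsilon\to0$. So $u=0$. This proves part 3.

**Step 5: existence.** Take $V=\mathbf 1_{K_0}$. By Steps 1 and 3, the limit $R^VF=\lim(P_\varepsilon-iV)^{-1}F$ exists and is the unique outgoing solution of $(P-iV)u=F$. The operator $R^V$ is continuous by uniform boundedness. It is symmetric for the bilinear pairing $\int FG$, because the approximating operators are. Hence $\mathcal T=VR^VV$ is compact and complex symmetric on $L^2(K_0)$.

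The outgoing solutions of $Pu=F$ are exactly the functions
$$u=R^V(F-iy),\qquad\text{where }(1+i\mathcal T)y=VR^VF.$$
Here $y=Vu$. By the Fredholm alternative, this equation is solvable provided that
$$0=\int y_0\,R^VF=\int F\,R^Vy_0\qquad\text{for all }y_0\in\ker(1+i\mathcal T).$$
For such $y_0$ we have $R^Vy_0\in\tilde Z$. So it suffices that $\int F\tilde\phi=0$ for all $\tilde\phi\in\tilde Z$.

Problem (S) corresponds to $F=F_0=P(\chi u^{per})$, which vanishes outside $\Omega$. In $\Omega$, the function $\tilde\phi$ equals some $\phi\in Z$. Green's formula in $D$ gives
$$\int_{\tilde D}F_0\tilde\phi=\int_DP(\chi u^{per})\,\phi=\int_D\chi u^{per}\,P\phi=0.$$
Together with Step 2, this proves part 2.

**Step 6: the criteria.** Proposition 8 and part 3 give the assertions about (a).

For (b) and (c), let $0\ne\tilde\phi\in\tilde Z$ agree with $\phi\in Z$ in $\Omega$. Weak Dirichlet solutions in Lipschitz domains are continuous up to the boundary and vanish there [GT, §8.10]. Since $\partial\Omega\subset\partial D\cup\partial\tilde D$, both functions vanish on $\partial\Omega$.

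If a gap $\omega$ is a component of $D\setminus\overline\Omega$, then $\partial\omega\subset\partial D\cup\partial\Omega$. Hence $\phi|_\omega\in H_0^1(\omega)$. It is nonzero by analyticity, so $k^2$ is a Dirichlet eigenvalue of $\omega$. For the other gaps use $\tilde\phi$. Thus (b) fails.

At a point as in (c), one of $\phi,\tilde\phi$ is a nonzero analytic solution vanishing on both arcs. Its lowest Taylor term is a harmonic polynomial $r^m(c_+e^{im\vartheta}+c_-e^{-im\vartheta})$, with $m\ge1$. This polynomial vanishes on both tangent rays, so their angle lies in $\frac\pi m\mathbb Z$. Thus (c) fails. ∎

## 7. Far fields and the proof of Theorem 3

Let $u$ solve (S). Then $w=(1-\chi)(u-u^{per})$ is outgoing in $D$. With $f=Pw$, define
$$u^\infty(\varphi;\theta)=\sqrt{2\pi k}\;e^{-i\pi/4}\cos\varphi\;A_f(k\sin\varphi).$$
This is independent of $\chi$, since $A_{Pg}=0$ when $g$ has bounded support in $\{x_2\le0\}$. By Step 1, it is also independent of the choice of $u$.

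**For regular $k$ this is the usual far field.** We show that, for all but finitely many $\varphi$,
$$w(\varrho\sin\varphi,\varrho\cos\varphi)=\varrho^{-1/2}e^{ik\varrho}\,u^\infty(\varphi;\theta)+O(\varrho^{-1}).\tag{16}$$
By (11), in $U$ and up to exponentially decaying modes,
$$w=\mathrm{p.v.}\!\int_{\mathbb R}A_f(\xi)\,e^{i\xi x_1+i\sqrt{k^2-\xi^2}\,x_2}\,d\xi.$$
By (12), after subtraction of simple poles lying in $|\xi|>k$, the function $A_f$ is $O(1+\operatorname{dist}(\xi,\mathcal A)^{-1/2})$. The range $|\xi|>k$ therefore contributes $O(\varrho^{-1})$.

The amplitude $\sqrt{k^2-\xi^2}\,A_f(\xi)$ is bounded on $(-k,k)$. Near $\pm k$ this follows from the estimate just given. Near $\alpha_0\in\mathcal A\cap(-k,k)$, formulas (9) and (12) and the identity $W\psi_l=0$ show that
$$L_0v_\alpha=\mathcal Ff-(L-L_0)v_\alpha$$
is bounded. So $\Pi_2v_\alpha$ is bounded, and its zeroth Fourier coefficient is $A_f(\alpha)$.

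The amplitude is analytic off a finite set. On either side of an exceptional point $\xi_0$, it is a bounded meromorphic function of $|\xi-\xi_0|^{1/2}$. It thus has bounded variation. Substitute $\xi=k\sin t$, so that the phase becomes $k\varrho\cos(t-\varphi)$. Stationary phase at $t=\varphi$, and integration by parts elsewhere, give (16).

**Proof of Theorem 3.** We combine Lemma 6 with the eigenfunction argument of Schiffer and Colton–Sleeman [CS], as used for near-field data in [HK1].

Suppose that $\tilde D_1\ne\tilde D_2$ and that their far fields agree for distinct angles $\theta_1,\dots,\theta_m$. Use a common cut-off $\chi$, and choose solutions $u_j(\cdot\,;\theta_l)$ of (S) in $\tilde D_j$. For $c\in\mathbb C^m$ put
$$u_j^c=\sum_lc_l\,u_j(\cdot\,;\theta_l),\qquad p^c=\sum_lc_l\,u^{per}(\cdot\,;\theta_l).$$
The function $(1-\chi)(u_1^c-u_2^c)$ is outgoing and has zero far field. By Lemma 6 and (8), it agrees in $U$ with an element of $Z$. If $2k\notin\mathbb Z$, this requires only an interval of observation angles. Hence $u_1^c=u_2^c$ in $U$ for all $c$ in a subspace of dimension at least $m-\dim Z$.

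There is a bounded gap $\omega$ between the two domains, say $\omega\subset\tilde D_1$. Let $e<\infty$ be the dimension of its Dirichlet eigenspace for $k^2$. As in Step 6, $u_1^c|_\omega$ lies in this eigenspace for all such $c$. By analyticity, $u_1^c\equiv0$ on a subspace of dimension at least $m-\dim Z-e$. On that subspace $p^c$ is outgoing, so $p^c\in Z$.

The map $c\mapsto p^c$ is injective. Indeed, for $x_2>0$ the mean of $e^{-ikx_1\sin\theta_l}p^c$ over $x_1\in\mathbb R$ has the form
$$c_l\,e^{-ikx_2\cos\theta_l}+c_l'\,e^{ikx_2\cos\theta_l},$$
which determines $c_l$. It follows that
$$m\le2\dim Z+e.$$
This rules out infinitely many angles.

If $k$ is regular, then $Z=0$. By domain monotonicity, $e$ is at most the number of Dirichlet eigenvalues $\le k^2$ of the enclosing rectangle. Counting lattice points in a quarter ellipse bounds that number by $ak^2/(4\pi)$. ∎

## References

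- **[BC]** N. Boussaïd, A. Comech, *Limiting absorption principle and virtual levels of operators in Banach spaces*, arXiv:2109.07108.
- **[BM]** E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988), 5–42.
- **[CLR]** G. Comte, J.-M. Lion, J.-P. Rolin, *Nature log-analytique du volume des sous-analytiques*, Illinois J. Math. 44 (2000), 884–888.
- **[CM]** R. Cluckers, D. J. Miller, *Stability under integration of sums of products of real globally subanalytic functions and their logarithms*, Duke Math. J. 156 (2011), 311–348.
- **[CS]** D. Colton, B. D. Sleeman, *Uniqueness theorems for the inverse problem of acoustic scattering*, IMA J. Appl. Math. 31 (1983), 253–259.
- **[DM]** L. van den Dries, C. Miller, *On the real exponential field with restricted analytic functions*, Israel J. Math. 85 (1994), 19–56.
- **[E]** D. M. Eidus, *On the principle of limiting absorption*, Mat. Sb. 57 (1962), 13–44.
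- **[Fu]** T. Furuya, *Scattering by the local perturbation of an open periodic waveguide in the half plane*, arXiv:1906.01180.
- **[GGK]** I. Gohberg, S. Goldberg, M. A. Kaashoek, *Classes of Linear Operators, Vol. I*, Birkhäuser, 1990.
- **[GT]** D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- **[H]** C. Hazard, *On the absence of trapped modes in locally perturbed open waveguides*, IMA J. Appl. Math. 80 (2015), 1049–1062.
- **[HK1]** G. Hu, A. Kirsch, *Direct and inverse time-harmonic scattering by Dirichlet periodic curves with local perturbations*, arXiv:2403.07340.
- **[HK2]** G. Hu, A. Kirsch, *Time-harmonic scattering by locally perturbed periodic structures with Dirichlet and Neumann boundary conditions*, arXiv:2402.11230.
- **[HKZ]** G. Hu, A. Kirsch, Y. Zhong, *Limiting absorption principle for time-harmonic acoustic and electromagnetic scattering of plane waves from a bi-periodic inhomogeneous layer*, arXiv:2603.05013.
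- **[K1]** A. Kirsch, *A scattering problem for a local perturbation of an open periodic waveguide*, Math. Methods Appl. Sci. 45 (2022), 5737–5773.
- **[K2]** A. Kirsch, *On the scattering of a plane wave by a perturbed open periodic waveguide*, Math. Methods Appl. Sci. 46 (2023), 10698–10718.
- **[KL]** A. Kirsch, A. Lechleiter, *The limiting absorption principle and a radiation condition for the scattering by a periodic layer*, SIAM J. Math. Anal. 50 (2018), 2536–2565.
- **[XH]** J. Xiang, G. Hu, *Limiting absorption principle for time-harmonic elastic scattering of plane waves from diffraction gratings*, arXiv:2608.14007.
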